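\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bigabs}[1]{\bigl\lvert #1 \bigr\rvert}
\newcommand{\scalprod}[2]{( #1 \,\vert\, #2 )}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Concentration under a strong magnetic field]{Concentration for the nonlinear Schr\"odinger equation with a strong magnetic field: a proof without penalization}
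\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic nonlinear Schr\"odinger equation; semiclassical limit; obstacle; localization inequality; fast-decaying potential.}
\subjclass[2020]{35J91 (35B25, 35J20, 35Q55, 81Q20)}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of J.\thinspace Di Cosmo and J.\thinspace Van Schaftingen on solutions of
\[
  \left\{\begin{aligned}
  -\eps^2 \Delta_{A/\eps^2} u + V u &= \abs{u}^{p-2} u && \text{in } \Omega,\\
  u &= 0 && \text{on } \partial\Omega,
  \end{aligned}\right.
\]
that concentrate at global or local minima of an electromagnetic concentration function. We maximize the \(L^p\) norm among the functions of the unit ball of the energy space that lie below an explicit obstacle. One localization inequality locates the spike, and the mean value inequality gives the uniform estimates. No penalization, minimax theorem, blow-up analysis or regularity theory is used. One of the three alternative assumptions of the original local theorem has to be corrected; a counterexample shows that the corrected range of exponents is optimal.
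\end{abstract}

\maketitle

\section{Introduction}

The standing waves of a charged self-focusing quantum particle confined to an open set \(\Omega \subseteq \R^N\) are described in dimensionless variables by the problem
\begin{equation}
\label{problem}\tag{$\mathcal{P}_\eps$}
  \left\{\begin{aligned}
  -\eps^2 \Delta_{A/\eps^2} u + V u &= \abs{u}^{p-2} u && \text{in } \Omega,\\
  u &= 0 && \text{on } \partial\Omega.
  \end{aligned}\right.
\end{equation}
The function \(V\) is the electric potential, the one-form \(A\) is the magnetic potential, and \(\Delta_A\) is the Laplacian of the covariant derivative \(D_A u = Du + \imath u A\). The existence theory goes back to M.\thinspace Esteban and P.-L.\thinspace Lions \cite{EL}.

With \(A/\eps\) in place of \(A/\eps^2\), the position of the spikes in the \emph{semiclassical limit} \(\eps \to 0\) is governed by \(V\) alone \cite{CJS,CS,Kurata}. The \emph{strong field} scaling of \eqref{problem} was proposed by J.\thinspace Di Cosmo and J.\thinspace Van Schaftingen \cite{DVS}, who showed that the field \(dA\) then acts at the same order as \(V\). Our aim is to give a simpler proof of their two concentration theorems.

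We assume throughout that \(V \in L^1_{\mathrm{loc}}(\Omega)\) is nonnegative, that \(A \in L^2_{\mathrm{loc}}(\Omega)\), and that \(p \in (2, \infty)\) is subcritical:
\[
  \tfrac12 - \tfrac1N < \tfrac1p < \tfrac12 .
\]
The \emph{action} of \eqref{problem} is
\[
  \mathcal{F}_\eps(u) = \frac12 \int_\Omega \eps^2 \abs{D_{A/\eps^2} u}^2 + V \abs{u}^2 - \frac1p \int_\Omega \abs{u}^p .
\]
We denote by \(H_\eps = H^1_{V, A/\eps^2}(\Omega)\) the completion of \(C^1_c(\Omega; \C)\) for the quadratic part of \(\mathcal{F}_\eps\). Solutions are weak solutions in \(H_\eps \cap L^p(\Omega)\).

Freezing the fields at a point \(x\) leads to the constant potential \(V(x)\), to the linear magnetic potential \(DA(x)\), and to the quadratic form
\[
  Q_x(\varphi) = \int_{\R^N} \abs{D_{DA(x)} \varphi}^2 + V(x) \abs{\varphi}^2 .
\]
The \emph{concentration function} \(\mathcal{C}(x)\) is the infimum of \(\frac12 Q_x(\varphi) - \frac1p \int_{\R^N} \abs{\varphi}^p\) on the Nehari manifold \(\{\varphi \ne 0 : Q_x(\varphi) = \int_{\R^N} \abs{\varphi}^p\}\). By homogeneity and density,
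\begin{equation}
\label{eqCS}
  \mathcal{C}(x) = \bigl(\tfrac12 - \tfrac1p\bigr) S(x)^{\frac{p}{p-2}},
  \qquad \text{where} \qquad
  S(x) = \inf_{\varphi \in C^1_c(\R^N; \C) \setminus \{0\}} \frac{Q_x(\varphi)}{\norm{\varphi}_{L^p}^2}.
\end{equation}

The first result concerns global minima of \(\mathcal{C}\).

\begin{theorem}
\label{theoremGlobal}
Let \(\Omega\) be bounded, \(V \in C(\bar\Omega)\), \(\inf_\Omega V > 0\) and \(A \in C^1(\bar\Omega)\). For small \(\eps > 0\) there are a solution \(u_\eps\) of \eqref{problem} and a point \(x_\eps \in \Omega\) such that
\[
  \lim_{\substack{R \to \infty\\ \eps \to 0}} \norm{u_\eps}_{L^\infty(\Omega \setminus B_{\eps R}(x_\eps))} = 0,
  \qquad
  \lim_{\eps \to 0} \eps^{-N} \mathcal{F}_\eps(u_\eps) = \lim_{\eps \to 0} \mathcal{C}(x_\eps) = \inf_\Omega \mathcal{C}.
\]
\end{theorem}

The second one concerns local minima, and allows unbounded domains and vanishing potentials.

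\begin{theorem}
\label{theoremLocal}
Suppose that one of the following conditions holds:
\begin{enumerate}[\rm (a)]
\item \(\Omega\) is bounded;
\item \(N \ge 3\) and \(p - 1 > \frac{N}{N-2}\);
\item \(\liminf_{\abs{x} \to \infty} V(x) \abs{x}^2 > 0\).
\end{enumerate}
Let \(\Lambda \subseteq \Omega\) be a nonempty bounded open set such that \(V \in C(\bar\Lambda)\), \(\inf_\Lambda V > 0\), \(A \in C^1(\bar\Lambda)\) and
\[
  \inf_{\partial\Lambda} \mathcal{C} > \inf_\Lambda \mathcal{C}.
\]
For small \(\eps > 0\) there are a solution \(u_\eps\) of \eqref{problem} and a point \(x_\eps \in \Lambda\) such that
\begin{equation}
\label{eqConclusion}
  \lim_{\substack{R \to \infty\\ \eps \to 0}} \norm{u_\eps}_{L^\infty(\Omega \setminus B_{\eps R}(x_\eps))} = 0,
  \qquad
  \lim_{\eps \to 0} \eps^{-N} \mathcal{F}_\eps(u_\eps) = \lim_{\eps \to 0} \mathcal{C}(x_\eps) = \inf_\Lambda \mathcal{C}.
\end{equation}
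\end{theorem}

These are theorems 1 and 2 of \cite{DVS}, with three differences. First, we need no regularity of \(\partial\Omega\). Second, the excluded ball is printed there as \(B_\rho(x_\eps)\); the radius \(\eps R\) is the one that appears in the proofs, and gives a stronger statement than a fixed radius. Third, condition (b) is printed there as \(\frac1p < 1 - \frac2N\), that is, \(p > \frac{N}{N-2}\). This is the condition of V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite{MVS} for the nonlinearity \(u^p\), and the last step of the proof in \cite{DVS} estimates \(\abs{u_\eps}^{p-1}\) where \(\abs{u_\eps}^{p-2}\) is needed. \emph{The statement is false under the printed condition}: in section~\ref{sectionCounterexample} we give a counterexample for every \(N \ge 3\) and every exponent excluded by (b), for instance \(N = 3\) and \(p = 4\). That section plays no part in the proofs of the theorems.

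The proof in \cite{DVS} penalizes the nonlinearity as in the work of M.\thinspace del Pino and P.\thinspace Felmer \cite{dPF} and applies the mountain pass theorem. It continues with a blow-up analysis around several points, a Moser iteration, and a comparison with barriers taken from earlier papers. We know of no other proof of theorem~\ref{theoremLocal}. For global minimizers on bounded domains with smooth data, S.\thinspace Fournais and N.\thinspace Raymond \cite{FR} replaced the blow-up in dimension two by a partition of unity whose position is adapted to the function, and obtained rates of convergence. With L.\thinspace Le Treust and J.\thinspace Van Schaftingen they extended this method to Robin conditions in higher dimensions \cite{FLRVS}. In both \cite{DVS} and \cite{FLRVS}, the lower semicontinuity of the concentration function comes from concentration-compactness.

\bigbreak

Our proof has two main ingredients. The first is a constrained problem. We maximize the \(L^p\) norm on the part of the unit ball of \(H_\eps\) where \(\abs{u} \le \psi_\eps\). The obstacle \(\psi_\eps\) is very large near the minima of \(\mathcal{C}\) and very small away from them, and one formula covers the cases (a), (b) and (c). A maximizer exists by dominated convergence, and it is bounded by construction. It solves the unconstrained equation as soon as the solution of one \emph{linear} problem lies below the obstacle. This last step is a form of the variational principle on convex sets of A.\thinspace Moameni \cite{Moameni}. The obstacle combines a weight in the style of S.\thinspace Agmon \cite{Agmon} with a supersolution at infinity, and plays the role of the barriers of \cite{MVS}, from which we also take the use of Hardy's inequality.

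The second ingredient is a version of an inequality of P.-L.\thinspace Lions \cite[lemma I.1]{Lions} with an asymptotically sharp constant (lemma~\ref{lemmaLocalization}). Like \cite{FR,FLRVS} we localize the quadratic form, but we average over all the translates of a single cut-off, as E.\thinspace Lieb did for eigenvalues \cite{Lieb}, and no partition has to be selected. This inequality gives at once the limit of the action, the uniqueness of the spike and its position. It also gives the continuity of \(\mathcal{C}\). The limiting equation is never used.

As in \cite{DVS}, pointwise information passes through the inequality of T.\thinspace Kato \cite{Kato}, of which we prove the form that we need. Beyond basic facts on Hilbert and Sobolev spaces, the proofs of the theorems use only the inequalities of Sobolev, Poincar\'e and Hardy, Rellich's theorem and the mean value inequality for subharmonic functions.

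We write \(\scalprod{\cdot}{\cdot}\) for real Euclidean scalar products, also on \(\C\). Functions on \(\Omega\) are extended by \(0\) to \(\R^N\). The assumption \(A \in C^1(\bar\Lambda)\) means that \(A\vert_\Lambda\) has a \(C^1\) extension to \(\R^N\) (see also remark~\ref{remarkReadings}). The positive constants \(c\) and \(C\) do not depend on \(\eps\), whereas \(C_\eps\) may.

\section{Construction of maximizers below an obstacle}
\label{sectionConstruction}

Until the end of section~\ref{sectionProofs} we make the assumptions of theorem~\ref{theoremLocal}, except for the inequality between the two infima. This includes the setting of theorem~\ref{theoremGlobal}, with \(\Lambda = \Omega\). We set \(\nu = \inf_\Lambda V\) and we take \(\eps \le 1\).

\subsection{Functional setting}
We work with the rescaled norms
\[
  \norm{u}_\eps^2 = \eps^{-N} \int_\Omega \eps^2 \abs{D_{A/\eps^2} u}^2 + V \abs{u}^2,
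  \qquad
  [u]_F^p = \eps^{-N} \int_F \abs{u}^p ,
\]
and denote by \(\langle \cdot, \cdot \rangle_\eps\) the scalar product of the first one. The identity \(\scalprod{u}{D_{A/\eps^2} u} = \abs{u} D\abs{u}\) gives the diamagnetic inequality \(\bigabs{D\abs{u}} \le \abs{D_{A/\eps^2} u}\). Hence, for \(u \in C^1_c(\Omega; \C)\),
\begin{equation}
\label{eqHardy}
  \int_\Omega \frac{\abs{u}^2}{1 + \abs{x}^2} \le C \int_\Omega \bigabs{D\abs{u}}^2 + V \abs{u}^2 \le C \eps^{N-2} \norm{u}_\eps^2 .
\end{equation}
In case (b), the first inequality follows from Hardy's inequality. In cases (a) and (c) there is a ball \(B_\rho \supset \Lambda\) such that
\begin{equation}
\label{eqSlow}
  V(x) \ge c \abs{x}^{-2} \qquad \text{on the possibly empty set } \Omega \setminus B_\rho ,
\end{equation}
and on \(B_\rho\) one uses the Poincar\'e inequality \(\int_{B_\rho} g^2 \le C (\int_{B_\rho} \abs{Dg}^2 + \int_\Lambda g^2)\) with \(g = \abs{u}\).

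It follows that \(H_\eps\) embeds in \(W^{1,1}_{\mathrm{loc}}(\Omega)\), that \eqref{eqHardy} holds on \(H_\eps\), and that \(\abs{u} \in H^1_{\mathrm{loc}}(\R^N)\) for each \(u \in H_\eps\). By Rellich's theorem, a bounded sequence of \(H_\eps\) has a subsequence that converges weakly and almost everywhere to the same limit. Lipschitz functions with compact support in \(\Omega\) belong to \(H_\eps\), by mollification.

\subsection{Definition of the obstacle}
For \(\ell \ge 1\), let
\[
  \Phi(x) = (\ell^2 + \abs{x}^2)^{-\alpha/2}, \qquad \alpha = \tfrac{2}{p-2}.
\]
Then \(\Phi^{p-2} = (\ell^2 + \abs{x}^2)^{-1}\), \(\abs{D\Phi}^2 \le \alpha^2 \Phi^p\) and
\begin{equation}
\label{eqLaplacianPhi}
  -\Delta \Phi = \alpha \Bigl(N - (\alpha + 2) \frac{\abs{x}^2}{\ell^2 + \abs{x}^2}\Bigr) \Phi^{p-1}.
\end{equation}
The subcriticality of \(p\) means that \(\alpha p > N\). Thus \(\Phi \in L^p(\R^N)\) and \(D\Phi \in L^2(\R^N)\), and by \eqref{eqHardy},
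\begin{equation}
\label{eqDual}
  \int_\Omega \Phi^{p-1} \abs{u} \le \Bigl(\int_\Omega \Phi^p\Bigr)^{\frac12} \Bigl(\int_\Omega \Phi^{p-2} \abs{u}^2\Bigr)^{\frac12} \le C \eps^{\frac N2 - 1} \norm{u}_\eps
  \qquad \text{for } u \in H_\eps .
\end{equation}
We fix \(\ell\) so that, for small \(\eps\),
\begin{equation}
\label{eqSuperPhi}
  -\eps^2 \Delta \Phi + V \Phi \ge c\, \eps^2 \Phi^{p-1} \qquad \text{in } \Omega .
\end{equation}
In case (b) any \(\ell\) will do, since \(N > \alpha + 2\). In cases (a) and (c) we take \(\ell\) so large that the parenthesis in \eqref{eqLaplacianPhi} is at least \(\frac12\) on \(B_\rho\). On \(\Omega \setminus B_\rho\), \eqref{eqSlow} gives \(V \Phi \ge c\, \Phi^{p-1}\), which absorbs \(\eps^2 \abs{\Delta \Phi} \le C \eps^2 \Phi^{p-1}\).

Let now \(M \subseteq \bar\Lambda\) be a nonempty compact set such that
\begin{equation}
\label{eqSeparation}
  M \cap \overline{\Omega \setminus \Lambda} = \emptyset ;
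\end{equation}
it will be the set of minimum points of \(\mathcal{C}\). We write \(M_j = \{x \in \R^N : \dist(x, M) < j r_0\}\), where \(r_0 > 0\) is so small that \(\Omega \cap M_3 \subseteq \Lambda\), and we set
\[
  E = \Omega \cap M_2 .
\]
We take \(\zeta \in C^\infty_c(M_2)\) with \(\zeta = 1\) on \(M_1\), and we put \(\eta = \tau (2\zeta - 1)\), where \(\tau > 0\) is so small that \(\abs{D\eta}^2 \le \nu/4\). The \emph{obstacle} is
\[
  \psi_\eps = \e^{\eta/\eps}\, \Phi .
\]

\begin{lemma}[Properties of the obstacle]
\label{lemmaObstacle}
As \(\eps \to 0\), the following assertions hold.
\begin{enumerate}[\rm (i)]
\item \(\psi_\eps \to \infty\) uniformly on \(M_1\), and \(\psi_\eps(y) \le C \psi_\eps(x)\) whenever \(\abs{y - x} \le \eps\).
\item \([\psi_\eps]_{\Omega \setminus E} \to 0\), and \(\eps^{-N} \int_{\Omega \setminus E} \psi_\eps^{p-1} \abs{u} \le o(1) \norm{u}_\eps\) uniformly in \(u \in H_\eps\).
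\item Let \(\bar\lambda > 0\) be fixed and define \(\delta > 0\) by \(\bar\lambda \delta^{p-2} = \nu/2\). For small \(\eps\), we have \(B_\eps(x) \subseteq M_2\) whenever \(\psi_\eps(x) > \delta\), and
\[
  -\eps^2 \Delta \psi_\eps + V \psi_\eps \ge \bar\lambda \psi_\eps^{p-1} \qquad \text{in } \Omega \cap \{\psi_\eps \le \delta\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because \(\eta = \tau\) on \(M_1\), and \(\eta\) and \(\log \Phi\) are Lipschitz. Outside the compact set \(\supp \zeta \subset M_2\) we have \(\psi_\eps = \e^{-\tau/\eps} \Phi\). This gives (ii), in view of \eqref{eqDual}, and the first part of (iii). By \eqref{eqSuperPhi} it also gives, for small \(\eps\),
\[
  -\eps^2 \Delta \psi_\eps + V \psi_\eps \ge c\, \eps^2 \e^{(p-2)\tau/\eps} \psi_\eps^{p-1} \ge \bar\lambda \psi_\eps^{p-1} \qquad \text{in } \Omega \setminus E .
\]
In \(E\) we have \(V \ge \nu\) and \(\eps^2 \Delta \psi_\eps = (\abs{D\eta}^2 + O(\eps)) \psi_\eps \le \frac\nu2 \psi_\eps\). It remains to note that \(\frac\nu2 \psi_\eps \ge \bar\lambda \psi_\eps^{p-1}\) where \(\psi_\eps \le \delta\).
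\end{proof}

\subsection{Existence of maximizers}
The \emph{constrained problem} is
\[
  m_\eps = \sup_{u \in K_\eps}\, [u]_\Omega,
  \qquad
  K_\eps = \bigl\{u \in H_\eps : \norm{u}_\eps \le 1 \text{ and } \abs{u} \le \psi_\eps \text{ almost everywhere}\bigr\}.
\]

\begin{proposition}[Maximizers and the associated linear problem]
\label{propositionMaximizer}
The supremum \(m_\eps\) is positive and is achieved by some \(w_\eps \in K_\eps\). There are \(\lambda_\eps \in (0, m_\eps^{-p}]\) and \(v_\eps \in H_\eps\) such that \(\norm{v_\eps}_\eps = 1\) and
\begin{equation}
\label{eqLinear}
  \langle v_\eps, u \rangle_\eps = \lambda_\eps\, \eps^{-N} \int_\Omega \abs{w_\eps}^{p-2} \scalprod{w_\eps}{u} \qquad \text{for every } u \in H_\eps .
\end{equation}
If \(\abs{v_\eps} \le \psi_\eps\) almost everywhere, then \(v_\eps = w_\eps\) and \(\lambda_\eps = m_\eps^{-p}\).
\end{proposition}

\begin{proof}
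Small multiples of test functions are in \(K_\eps\), so \(m_\eps > 0\). Up to a subsequence, a maximizing sequence converges weakly and almost everywhere to some \(w_\eps \in K_\eps\). Since \(\psi_\eps \in L^p\), dominated convergence gives \([w_\eps]_\Omega = m_\eps\).

By \eqref{eqDual}, the integral in \eqref{eqLinear} defines a bounded nonzero linear form on \(H_\eps\). Normalizing its Riesz representative gives \(v_\eps\) and \(\lambda_\eps > 0\). The choice \(u = w_\eps\) shows that \(\lambda_\eps m_\eps^p = \langle v_\eps, w_\eps \rangle_\eps \le 1\).

If \(\abs{v_\eps} \le \psi_\eps\), then \(v_\eps \in K_\eps\), and thus \([v_\eps]_\Omega \le m_\eps\). The choice \(u = v_\eps\) and H\"older's inequality give \(1 \le \lambda_\eps m_\eps^p\). Hence \(\langle v_\eps, w_\eps \rangle_\eps = \lambda_\eps m_\eps^p = 1\) and \(\norm{v_\eps - w_\eps}_\eps^2 \le 2 - 2 \langle v_\eps, w_\eps \rangle_\eps = 0\).
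\end{proof}

\section{Properties of the limiting Sobolev constant}

By the diamagnetic and Sobolev inequalities, the function \(S\) of \eqref{eqCS} is bounded from below on \(\bar\Lambda\) by a positive constant.

\begin{proposition}[Continuity of the limiting constant]
\label{propositionContinuity}
The functions \(S\) and \(\mathcal{C}\) are continuous on \(\bar\Lambda\).
\end{proposition}

The proof relies on two lemmas, which also drive the asymptotic analysis. We fix \(\chi \in C^1_c(B_{1/2}; \R)\) with \(\int \chi^2 = 1\) and we set \(\kappa = \nu^{-1} \int \abs{D\chi}^2\).

\begin{lemma}[Localization inequality]
\label{lemmaLocalization}
Let \(F \subseteq \Omega\) be open and nonempty, \(R > 0\) and \(\sigma : F \to (0, \infty)\). Assume that for every \(x \in F\) we have \(V \ge \nu\) on \(\Omega \cap B_{\eps R}(x)\) and
\begin{equation}
\label{eqLocalSobolev}
  \sigma(x)\, [u]_\Omega^2 \le \norm{u}_\eps^2 \qquad \text{for every } u \in C^1_c(\Omega \cap B_{\eps R}(x); \C).
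\end{equation}
Then, for every \(u \in H_\eps\),
\[
  [u]_F^p \le \Bigl(1 + \frac{\kappa}{R^2}\Bigr) \norm{u}_\eps^2\; \sup_{x \in F} \frac{[u]_{F \cap B_{\eps R}(x)}^{p-2}}{\sigma(x)} .
\]
\end{lemma}

\begin{proof}
Call \(\Theta\) the supremum and let \(\chi_z(y) = (\eps R)^{-N/2} \chi\bigl(\frac{y - z}{\eps R}\bigr)\). At every point \(y\),
\begin{equation}
\label{eqAverages}
  \int_{\R^N} \chi_z^2 \dif z = 1, \qquad
  \int_{\R^N} \chi_z D\chi_z \dif z = 0, \qquad
  \int_{\R^N} \eps^2 \abs{D\chi_z}^2 \dif z = \frac{\kappa \nu}{R^2}.
\end{equation}
Let \(Z = \{z \in \R^N : \dist(z, F) < \eps R/2\}\). If \(z \in Z\), then \(\supp \chi_z \subset B_{\eps R}(x)\) for some \(x \in F\), and \eqref{eqLocalSobolev} applies to \(\chi_z u\) by density. By H\"older's inequality,
\[
  \eps^{-N} \int_F \chi_z^2 \abs{u}^p \le [u]_{F \cap B_{\eps R}(x)}^{p-2}\, [\chi_z u]_\Omega^2 \le \Theta\, \norm{\chi_z u}_\eps^2 .
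\]
We integrate over \(z \in Z\). The left-hand side gives \([u]_F^p\), since \(\chi_z = 0\) on \(F\) when \(z \notin Z\). On the right-hand side, the integrand of \(\norm{\chi_z u}_\eps^2\) is nonnegative and vanishes outside \(\{V \ge \nu\}\). We restrict it to this set and then enlarge \(Z\) to \(\R^N\). By \eqref{eqAverages},
\[
  \int_Z \norm{\chi_z u}_\eps^2 \dif z
  \le \eps^{-N} \int_{\{V \ge \nu\}} \eps^2 \abs{D_{A/\eps^2} u}^2 + \Bigl(V + \frac{\kappa \nu}{R^2}\Bigr) \abs{u}^2
  \le \Bigl(1 + \frac{\kappa}{R^2}\Bigr) \norm{u}_\eps^2 . \qedhere
\]
\end{proof}

For \(x \in \Lambda\) and \(\varphi \in C^1_c(\R^N; \C)\), we define the usual rescaled test function \(\varphi_{x,\eps}\) by
\begin{equation}
\label{eqTransplant}
  \varphi_{x,\eps}(x + \eps y) = \e^{-\imath A(x)[y]/\eps} \varphi(y).
\end{equation}

\begin{lemma}[Freezing the potentials]
\label{lemmaFreezing}
Let \(R > 0\). Uniformly in \(\varphi \in C^1_c(B_R; \C)\) and in the points involved,
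\begin{enumerate}[\rm (i)]
\item if \(x, x' \in \bar\Lambda\), then \(Q_{x'}(\varphi) = (1 + o(1))\, Q_x(\varphi)\) as \(\abs{x - x'} \to 0\);
\item if \(x \in \Lambda\) and \(\supp \varphi_{x,\eps} \subset \Lambda\), then \([\varphi_{x,\eps}]_\Omega = \norm{\varphi}_{L^p}\), and \(\norm{\varphi_{x,\eps}}_\eps^2 = (1 + o(1))\, Q_x(\varphi)\) as \(\eps \to 0\).
\end{enumerate}
\end{lemma}

\begin{proof}
If two potentials \(\tilde V\) and \(\tilde A\) satisfy \(\abs{\tilde A(y) - DA(x)[y]} + \abs{\tilde V(y)^{1/2} - V(x)^{1/2}} \le t\) for \(y \in \supp \varphi\), then by the triangle inequality
\[
  \Bigl\lvert \Bigl(\int_{\R^N} \abs{D_{\tilde A} \varphi}^2 + \tilde V \abs{\varphi}^2\Bigr)^{\frac12} - Q_x(\varphi)^{\frac12} \Bigr\rvert
  \le t \norm{\varphi}_{L^2} \le t\, \nu^{-\frac12} Q_x(\varphi)^{\frac12}.
\]
For (i) we take \(\tilde V = V(x')\) and \(\tilde A = DA(x')\). For (ii), a change of variables shows that the integral is \(\norm{\varphi_{x,\eps}}_\eps^2\) when \(\tilde V(y) = V(x + \eps y)\) and \(\tilde A(y) = (A(x + \eps y) - A(x))/\eps\). In both cases \(t = o(1)\) uniformly, because \(V \in C(\bar\Lambda)\), \(A \in C^1(\bar\Lambda)\) and \(\abs{y} \le R\).
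\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionContinuity}]
Fix \(R > 0\) and let \(\abs{x - x'} \to 0\) in \(\bar\Lambda\). By lemma~\ref{lemmaFreezing}~(i),
\[
  (1 - o(1))\, S(x) \norm{\varphi}_{L^p}^2 \le Q_{x'}(\varphi) \qquad \text{for } \varphi \in C^1_c(B_R; \C).
\]
Since \(A_* = DA(x')\) is linear, the magnetic translation \(u(z + y) = \e^{-\imath A_*(z)[y]} \varphi(y)\) preserves both sides, so the inequality holds on every ball \(B_R(z)\). We apply lemma~\ref{lemmaLocalization} with \(\eps = 1\), \(F = \Omega = \R^N\) and the potentials \(V(x')\) and \(A_*\). Bounding the \(L^p\) norm on each ball by the norm on \(\R^N\), we obtain
\[
  (1 - o(1))\, S(x) \le (1 + \kappa/R^2)\, S(x').
\]
The roles of \(x\) and \(x'\) can be exchanged, and \(R\) is arbitrary.
\end{proof}

\section{Asymptotics of maximizers}
\label{sectionAsymptotics}

We now set
\[
  S_0 = \inf_\Lambda S, \qquad M = \{x \in \bar\Lambda : S(x) = S_0\}.
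\]
The set \(M\) is nonempty and compact by proposition~\ref{propositionContinuity}. In this section we assume that it satisfies \eqref{eqSeparation}, and we study the objects \(m_\eps\), \(w_\eps\), \(\lambda_\eps\) and \(v_\eps\) of proposition~\ref{propositionMaximizer}.

\subsection{Lower bound on the maximum}

\begin{proposition}[Lower bound on the maximum]
\label{propositionLower}
As \(\eps \to 0\),
\[
  S_0^{-1/2} - o(1) \le m_\eps \le [v_\eps]_E + o(1).
\]
In particular, \(\lambda_\eps \le \bar\lambda\) for small \(\eps\), where \(\bar\lambda = 2 S_0^{p/2}\).
\end{proposition}

\begin{proof}
Let \(x \in \Lambda \cap M_1\) and \(\varphi \in C^1_c(\R^N; \C)\) with \(Q_x(\varphi) < 1\). By lemmas~\ref{lemmaObstacle}~(i) and~\ref{lemmaFreezing}~(ii), \(\varphi_{x,\eps} \in K_\eps\) for small \(\eps\), and thus \(m_\eps \ge \norm{\varphi}_{L^p}\). Hence \(\liminf_{\eps \to 0} m_\eps \ge S(x)^{-1/2}\), and the first inequality follows by letting \(x\) approach \(M\). Next, \eqref{eqLinear} with \(u = v_\eps\), H\"older's inequality on \(E\) and lemma~\ref{lemmaObstacle}~(ii) give
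\[
  m_\eps^p \le \lambda_\eps^{-1} \le \eps^{-N} \int_\Omega \abs{w_\eps}^{p-1} \abs{v_\eps} \le m_\eps^{p-1} [v_\eps]_E + o(1). \qedhere
\]
\end{proof}

\subsection{Concentration in the mean}

\begin{proposition}[Concentration in the mean]
\label{propositionConcentration}
Both \(m_\eps\) and \([v_\eps]_E\) tend to \(S_0^{-1/2}\) as \(\eps \to 0\), and there are points \(x_\eps \in E\) such that
\[
  \lim_{\eps \to 0} S(x_\eps) = S_0,
  \qquad
  \lim_{\substack{R \to \infty\\ \eps \to 0}} [v_\eps]_{E \setminus B_{\eps R}(x_\eps)} = 0 .
\]
\end{proposition}

\begin{proof}
Fix \(R > 0\). If \(\eps R < r_0\), then \(\Omega \cap B_{\eps R}(x) \subseteq \Lambda\) for every \(x \in E\). By lemma~\ref{lemmaFreezing}~(ii), the assumptions of lemma~\ref{lemmaLocalization} hold with \(F = E\) and \(\sigma = (1 - o(1)) S\). Since \(\norm{v_\eps}_\eps = 1\), for small \(\eps\) there is a point \(x_{\eps,R} \in E\) such that
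\[
  S_0 [v_\eps]_E^2 \;\cdot\; \frac{S(x_{\eps,R})}{S_0} \;\cdot\; \biggl(\frac{[v_\eps]_E}{[v_\eps]_{E \cap B_{\eps R}(x_{\eps,R})}}\biggr)^{p-2} \le 1 + \frac{2\kappa}{R^2}.
\]
The first factor is at least \(1 - o(1)\) by proposition~\ref{propositionLower}, and the other two are at least \(1\). The upper limit of each factor as \(\eps \to 0\) is therefore at most \(1 + 2\kappa/R^2\). As \(R\) is arbitrary, \([v_\eps]_E \to S_0^{-1/2}\), and \(m_\eps\) has the same limit by proposition~\ref{propositionLower}.

It remains to make the centre independent of \(R\). Choose \(R_0\) with \(1 + 2\kappa/R_0^2 < 2^{1 - 2/p}\) and set \(x_\eps = x_{\eps,R_0}\). For \(R \ge R_0\) and small \(\eps\), each of the balls \(B_{\eps R_0}(x_\eps)\) and \(B_{\eps R}(x_{\eps,R})\) carries more than half of \(\int_E \abs{v_\eps}^p\). They must intersect, so \(B_{\eps R}(x_{\eps,R}) \subseteq B_{3 \eps R}(x_\eps)\). By the uniform continuity of \(S\) and the bounds on the last two factors,
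\[
  \limsup_{\eps \to 0} S(x_\eps) \le S_0 + C R^{-2},
  \qquad
  \limsup_{\eps \to 0}\, [v_\eps]_{E \setminus B_{3 \eps R}(x_\eps)}^p \le C R^{-2}.
\]
We let \(R \to \infty\); the joint limit follows because \([v_\eps]_{E \setminus B_{\eps R}(x_\eps)}\) is nonincreasing in \(R\).
\end{proof}

\subsection{Removal of the obstacle}

We can now verify the criterion of proposition~\ref{propositionMaximizer}.

\begin{proposition}[Pointwise bound for the linear problem]
\label{propositionBelow}
For small \(\eps\), \(\abs{v_\eps} \le \psi_\eps\) almost everywhere.
\end{proposition}

The proof uses the following linear estimates. We set
\[
  \theta = \frac{N}{N + 2p}, \qquad \beta = (p - 1) \theta ,
\]
and we note that the subcriticality of \(p\) is equivalent to \(\beta < 1\).

\begin{lemma}[Linear estimates on the modulus]
\label{lemmaLinear}
Let \(f : \Omega \to \C\) be measurable with \(\abs{f} \le C_\eps \Phi^{p-1}\), and let \(v \in H_\eps\) satisfy \(\langle v, u \rangle_\eps = \eps^{-N} \int_\Omega \scalprod{f}{u}\) for every \(u \in H_\eps\).
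\begin{enumerate}[\rm (i)]
\item (Kato's inequality) For every nonnegative Lipschitz function \(\varphi\) with compact support in \(\R^N\),
\[
  \int_{\R^N} \eps^2 \scalprod{D\abs{v}}{D\varphi} + V \abs{v} \varphi \le \int_{\R^N} \abs{f} \varphi .
\]
\item (Local bound) With \(C\) depending only on \(N\) and \(p\), for almost every \(x\),
\[
  \abs{v(x)} \le C\, [v]_{B_\eps(x)}^{1 - \theta} \bigl([v]_{B_\eps(x)} + \norm{f}_{L^\infty(B_\eps(x))}\bigr)^\theta .
\]
\item (Comparison) If \(\abs{f} \le -\eps^2 \Delta \psi_\eps + V \psi_\eps\) almost everywhere on \(\{\abs{v} > \psi_\eps\}\), then \(\abs{v} \le \psi_\eps\) almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(v_n \in C^1_c(\Omega; \C)\) converge to \(v\) in \(H_\eps\) and almost everywhere.

(i) For \(t > 0\), put \(h = (\abs{v}^2 + t^2)^{1/2}\) and \(u = \varphi v/h\). We have \(h\, Dh = \scalprod{v}{D_{A/\eps^2} v}\), so \(\abs{Dh} \le \abs{D_{A/\eps^2} v}\) and
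\[
  \abs{u} \le \varphi \abs{v}/t, \qquad \abs{D_{A/\eps^2} u} \le \abs{D\varphi} + 2 \varphi \abs{D_{A/\eps^2} v}/t .
\]
The same construction applied to \(v_n\) thus gives a bounded sequence in \(H_\eps\) that converges almost everywhere to \(u\). Hence \(u \in H_\eps\). Moreover,
\[
  \scalprod{D_{A/\eps^2} v}{D_{A/\eps^2} u} = \scalprod{Dh}{D\varphi} + \frac{\varphi}{h} \bigl(\abs{D_{A/\eps^2} v}^2 - \abs{Dh}^2\bigr) \ge \frac{\abs{v}}{h} \scalprod{D\abs{v}}{D\varphi}.
\]
Testing the equation with \(u\) gives
\[
  \int_\Omega \frac{\abs{v}}{h} \bigl(\eps^2 \scalprod{D\abs{v}}{D\varphi} + V \abs{v} \varphi\bigr) \le \int_\Omega \abs{f} \varphi .
\]
We let \(t \to 0\) and use that \(D\abs{v} = 0\) almost everywhere on \(\{v = 0\}\).

(ii) Let \(x\) be a Lebesgue point of \(\abs{v}\), \(a = [v]_{B_\eps(x)}\) and \(\Gamma = \norm{f}_{L^\infty(B_\eps(x))}\). We may assume that \(a > 0\). By (i), the function \(y \mapsto \abs{v(y)} + \Gamma \abs{y - x}^2/(2N\eps^2)\) is weakly subharmonic in \(B_\eps(x)\). For \(0 < r \le 1\), the mean value inequality on \(B_{\eps r}(x)\) and H\"older's inequality give
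\[
  \abs{v(x)} \le C r^{-N/p} a + \Gamma r^2 .
\]
We choose \(r\) so that \(r^{2 + N/p} = a/(a + \Gamma)\).

(iii) We apply (i) to \(\varphi_n = (\abs{v_n} - \psi_\eps)_+\) and subtract \(\eps^2 \int \scalprod{D\psi_\eps}{D\varphi_n} = -\eps^2 \int \varphi_n \Delta \psi_\eps\):
\[
  \int_{\R^N} \eps^2 \scalprod{D(\abs{v} - \psi_\eps)}{D\varphi_n} \le \int_\Omega \bigl(\abs{f} + \eps^2 \Delta \psi_\eps - V \abs{v}\bigr) \varphi_n .
\]
Let \(\varphi = (\abs{v} - \psi_\eps)_+\), so that \(\abs{\varphi_n - \varphi} \le \abs{v_n - v}\). Since \(\psi_\eps\) is a multiple of \(\Phi\) outside a compact set, \(D\psi_\eps \in L^2\) and \(\abs{\Delta \psi_\eps} \le C_\eps \Phi^{p-1}\). Hence \(D\varphi_n\) is bounded in \(L^2\) and converges weakly to \(D\varphi\). The right-hand side converges by \eqref{eqDual} and because \(\int V \abs{v_n - v}^2 \to 0\). By the assumption on \(f\),
\[
  \int_{\R^N} \eps^2 \abs{D\varphi}^2 \le \int_\Omega \bigl(\abs{f} + \eps^2 \Delta \psi_\eps - V \abs{v}\bigr) \varphi \le -\int_\Omega V \varphi^2 .
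\]
Thus \(\varphi\) is constant on \(\R^N\) and vanishes on \(\Lambda\).
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionBelow}]
We take \(\bar\lambda\) from proposition~\ref{propositionLower} and the corresponding \(\delta\) from lemma~\ref{lemmaObstacle}~(iii). Lemma~\ref{lemmaLinear} applies to \(v_\eps\) with \(f = \lambda_\eps \abs{w_\eps}^{p-2} w_\eps\), and \(\abs{f} \le \bar\lambda \psi_\eps^{p-1}\).

Consider first the points \(x\) at which \(\psi_\eps(x) > \delta\). There \(B_\eps(x) \subseteq M_2\), so \([v_\eps]_{B_\eps(x)} \le [v_\eps]_E \le C\), and \(\abs{f} \le C \psi_\eps(x)^{p-1}\) on \(B_\eps(x)\) by lemma~\ref{lemmaObstacle}~(i). As \(\delta\) is fixed, lemma~\ref{lemmaLinear}~(ii) gives, at almost every such point,
\[
  \frac{\abs{v_\eps(x)}}{\psi_\eps(x)} \le C\, [v_\eps]_{B_\eps(x)}^{1 - \theta}\; \psi_\eps(x)^{\beta - 1}.
\]
The two factors after \(C\) are bounded. On \(M_1\), the second one tends uniformly to \(0\). Outside \(M_1\), the first one does: by proposition~\ref{propositionConcentration}, \(\dist(x_\eps, M) \to 0\), and therefore
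\[
  [v_\eps]_{B_\eps(x)} \le [v_\eps]_{E \setminus B_{r_0/2}(x_\eps)} \to 0 .
\]
For small \(\eps\) we thus have \(\abs{v_\eps} \le \psi_\eps\) almost everywhere on \(\{\psi_\eps > \delta\}\).

On the rest of \(\Omega\), lemma~\ref{lemmaObstacle}~(iii) gives \(\abs{f} \le -\eps^2 \Delta \psi_\eps + V \psi_\eps\). We conclude by lemma~\ref{lemmaLinear}~(iii).
\end{proof}

\section{Proof of the global and local concentration theorems}
\label{sectionProofs}

\begin{proof}[Proof of theorems~\ref{theoremGlobal} and~\ref{theoremLocal}]
The set \(M\) of minimum points satisfies \eqref{eqSeparation} in both theorems. In theorem~\ref{theoremGlobal} we take \(\Lambda = \Omega\), so that \(\Omega \setminus \Lambda\) is empty. In theorem~\ref{theoremLocal}, \(M\) does not meet \(\partial\Lambda\) and thus lies in the open set \(\Lambda\).

By propositions~\ref{propositionBelow} and~\ref{propositionMaximizer}, \(v_\eps = w_\eps\) and \(\lambda_\eps = m_\eps^{-p}\) for small \(\eps\). By \eqref{eqLinear},
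\[
  u_\eps = \lambda_\eps^{1/(p-2)} v_\eps
\]
is a solution of \eqref{problem}. Proposition~\ref{propositionConcentration} and \eqref{eqCS} give \(\mathcal{C}(x_\eps) \to \inf_\Lambda \mathcal{C}\), \(\lambda_\eps \to S_0^{p/2}\) and
\[
  \eps^{-N} \mathcal{F}_\eps(u_\eps) = \bigl(\tfrac12 - \tfrac1p\bigr) \norm{u_\eps}_\eps^2 = \bigl(\tfrac12 - \tfrac1p\bigr) \lambda_\eps^{\frac{2}{p-2}} \to \bigl(\tfrac12 - \tfrac1p\bigr) S_0^{\frac{p}{p-2}} = \inf_\Lambda \mathcal{C}.
\]

Finally, \(L_\eps = \norm{v_\eps}_{L^\infty}\) is finite because \(\psi_\eps\) is bounded. Since \([v_\eps]_\Omega = m_\eps \le C\), lemma~\ref{lemmaLinear}~(ii) gives
\[
  \abs{v_\eps(x)} \le C\, [v_\eps]_{B_\eps(x)}^{1 - \theta} (1 + L_\eps)^\beta \qquad \text{for almost every } x .
\]
In particular \(L_\eps \le C (1 + L_\eps)^\beta\), and so \(L_\eps \le C\), as \(\beta < 1\). The same inequality now yields
\[
  \norm{u_\eps}_{L^\infty(\Omega \setminus B_{\eps (R + 1)}(x_\eps))} \le C \bigl([v_\eps]_{E \setminus B_{\eps R}(x_\eps)} + [\psi_\eps]_{\Omega \setminus E}\bigr)^{1 - \theta}.
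\]
This tends to \(0\) as \(R \to \infty\) and \(\eps \to 0\), by proposition~\ref{propositionConcentration} and lemma~\ref{lemmaObstacle}~(ii).
\end{proof}

\begin{remark}
\label{remarkReadings}
When \(\partial\Omega\) is of class \(C^1\) near \(\bar\Lambda\), as in \cite{DVS}, the proof also covers two weaker readings of the assumptions.

First, the infimum over \(\partial\Lambda\) may be taken over \(\Omega \cap \partial\Lambda\) only. Indeed, a point of \(\bar\Lambda \cap \overline{\Omega \setminus \Lambda}\) has arbitrarily small neighbourhoods whose intersections with \(\Omega\) are connected, and hence meet \(\partial\Lambda\). By the continuity of \(\mathcal{C}\), such a point is not in \(M\), so \eqref{eqSeparation} holds.

Second, \(A \in C^1(\bar\Lambda)\) may mean only that \(A\) and \(DA\) extend continuously to \(\bar\Lambda\). The \(C^1\) extension was used only in lemma~\ref{lemmaFreezing}~(ii), which is applied only in \(M_3\). For small \(r_0\), the set \(\Lambda\) coincides near \(\overline{M_3}\) with the \(C^1\) domain \(\Omega\), and an extension exists there.
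\end{remark}

\section{Optimality of the condition on the exponent}
\label{sectionCounterexample}

When \(A = 0\), \(V\) has compact support and (b) fails, it is known that there is no \emph{positive} solution on \(\R^N\) (see \cite{MVS}). The reason is the following classical Liouville theorem (see for example \cite{AS}): if \(N \ge 3\) and \(1 < q \le \frac{N}{N-2}\), then the inequality \(-\Delta f \ge f^q\) has no positive solution outside a ball of \(\R^N\). Theorem~\ref{theoremLocal} allows complex solutions, so a further argument is needed.

\begin{proposition}[Failure of concentration]
\label{propositionCounterexample}
Let \(N \ge 3\), \(1 < p - 1 \le \frac{N}{N-2}\), \(\Omega = \R^N\), \(A = 0\) and \(\Lambda = B_1\). Let \(V \in C^\infty_c(\R^N)\) be radial and nonnegative, with \(V = 1 + \abs{x}^2\) on \(B_1\), \(V > 0\) on \(\bar B_3\), and \(\abs{x}^2 V\) radially nonincreasing outside \(B_2\). Then \(\inf_{\partial\Lambda} \mathcal{C} > \inf_\Lambda \mathcal{C}\), but no family of solutions \(u_\eps\) of \eqref{problem} and of points \(x_\eps \in \Lambda\) satisfies \eqref{eqConclusion}.
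\end{proposition}

The proof uses the classical energy and Poho\v{z}aev identities in Emden--Fowler variables. The sign of the energy is obtained as in the parabolic theory of Y.\thinspace Giga and R.\thinspace Kohn \cite{GK}.

\begin{proof}
By scaling, \(S = S_0 V^{1 - N(1/2 - 1/p)}\) on \(\bar\Lambda\), which gives the first assertion. Suppose that \eqref{eqConclusion} holds. Then \(x_\eps \to 0\), and \(u_\eps \to 0\) uniformly outside \(B_{1/2}\). By density the equation can be tested with any function of \(H_\eps \cap L^p\), so \([u_\eps]_{\R^N}^p \to S_0^{p/(p-2)}\). By standard elliptic regularity, \(u_\eps \in C^2(\R^N)\).

In \(B_3 \setminus \bar B_1\) we have \(-\eps^2 \Delta \abs{u_\eps} + c \abs{u_\eps} \le 0\). By the maximum principle, \(\abs{u_\eps} \le \e^{-c'(\abs{x} - 1)/\eps} + \e^{-c'(3 - \abs{x})/\eps}\) there, for some \(c' > 0\). By the interior gradient estimate, both \(u_\eps\) and \(Du_\eps\) are exponentially small on \(\partial B_2\).

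\smallskip
\emph{Step 1: the tail is small at every scale.}
Write \(u_\eps(r\omega) = (\eps/r)^\alpha z(t, \omega)\), with \(t = \log r \ge t_0 = \log 2\) and \(\omega \in \mathbb{S}^{N-1}\). Then
\[
  z_{tt} - b z_t + \Delta_\omega z + k(t) z + \abs{z}^{p-2} z = 0,
\]
where \(b = \alpha p - N > 0\), and \(k = \alpha(\alpha + 2 - N) - \eps^{-2} r^2 V\) is bounded and nondecreasing in \(t\). With integrals over \(\mathbb{S}^{N-1}\), put
\[
  I = \int \abs{z}^2, \qquad J = \int \abs{z}^p, \qquad
  G = \frac12 \int \bigl(\abs{z_t}^2 - \abs{D_\omega z}^2 + k \abs{z}^2\bigr) + \frac Jp, \qquad P = G - \frac b4 I'.
\]
Multiplying the equation by \(z_t\) and by \(z\), we find
\[
  G' = b \int \abs{z_t}^2 + \tfrac12 k' I \ge b \int \abs{z_t}^2,
  \qquad
  P' \ge b P + b \bigl(\tfrac12 - \tfrac1p\bigr) J .
\]
The function \(\e^{-bt} P\) is thus nondecreasing. It is integrable on \((t_0, \infty)\), because \(\abs{Du_\eps}^2 + \abs{u_\eps}^2/\abs{x}^2 + \abs{u_\eps}^p\) is integrable on \(\R^N\). It therefore tends to \(0\), and
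\begin{equation}
\label{eqTail}
  b \bigl(\tfrac12 - \tfrac1p\bigr) T \le \tfrac b4 I' - G,
  \qquad \text{where} \qquad
  T(t) = \int_t^\infty \e^{b(t - s)} J(s) \dif s = r^b \int_{\R^N \setminus B_r} \abs{\eps^{-\alpha} u_\eps}^p .
\end{equation}
If \(G\) were positive at some point, it would remain so afterwards, and \(I\) would be increasing there by \eqref{eqTail}. Since \(J \ge c I^{p/2}\), we would get \(T \ge c I^{p/2}\) and \(I' \ge c I^{p/2}\), and \(I\) would blow up in finite time. Hence \(G \le 0\).

Let \(\gamma = \abs{G(t_0)} + \abs{I'(t_0)}\), which tends to \(0\) with \(\eps\). We have \(-\gamma \le G \le 0\), \(b \int_{t_0}^\infty \int \abs{z_t}^2 \le \gamma\) and \(T(t_0) \le C \gamma\). We integrate \eqref{eqTail} over \([t, t + 1]\). On this interval \(T \ge \e^{-b} T(t + 1)\), and \(\int_t^{t+1} I \le C\, T(t)^{2/p}\). By the Cauchy--Schwarz inequality,
\[
  T(t + 1) \le C \bigl(\gamma + \gamma^{1/2}\, T(t)^{1/p}\bigr).
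\]
For small \(\eps\), it follows by induction that \(T(t_0 + j) \le C \gamma^{1/2} \le 1\) for every integer \(j \ge 0\).

\smallskip
\emph{Step 2: a quadratic estimate.}
Let \(\varphi \in H_\eps\). On the annulus \(U = B_{\e r} \setminus B_r\) with \(r = 2 \e^j\), the scaled Sobolev inequality reads \(\norm{\varphi}_{L^p(U)}^2 \le C r^{b(1 - 2/p)} \int_U \abs{D\varphi}^2 + \abs{\varphi}^2/\abs{x}^2\). By H\"older's inequality,
\[
  \int_U \abs{u_\eps}^{p-2} \abs{\varphi}^2 \le C \eps^2\, T(t_0 + j)^{1 - \frac2p} \int_U \abs{D\varphi}^2 + \frac{\abs{\varphi}^2}{\abs{x}^2}.
\]
We sum over \(j\) and use step 1 and Hardy's inequality. On \(B_2 \setminus B_{1/2}\) we have \(\abs{u_\eps}^{p-2} \le o(1) V\). On \(B_{1/2}\) we use H\"older's inequality and the bound \(S_0 [\varphi]_{B_{1/2}}^2 \le (1 + C\eps) \norm{\varphi}_\eps^2\), which follows from \(V \ge 1\) on \(B_1\) after multiplying \(\varphi\) by a fixed cut-off. Altogether, uniformly in \(\varphi\),
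\begin{equation}
\label{eqQuadratic}
  \eps^{-N} \int_{\R^N} \abs{u_\eps}^{p-2} \abs{\varphi}^2 \le \bigl(S_0^{-1} [u_\eps]_{\{\varphi \ne 0\}}^{p-2} + o(1)\bigr) \norm{\varphi}_\eps^2 .
\end{equation}

\smallskip
\emph{Step 3: positivity.}
Let \(f \not\equiv 0\) be the real or the imaginary part of \(u_\eps\), so that \(-\eps^2 \Delta f + V f = \abs{u_\eps}^{p-2} f\). For \(\varphi = f_\pm\), the left-hand side of \eqref{eqQuadratic} equals \(\norm{\varphi}_\eps^2\). If \(f\) changed sign, each of the disjoint sets \(\{\pm f > 0\}\) would thus contribute at least \(S_0^{p/(p-2)} - o(1)\) to \([u_\eps]_{\R^N}^p\), which is impossible for small \(\eps\). We may therefore assume that \(f \ge 0\), and then \(f > 0\) by the strong maximum principle. Outside the support of \(V\), the function \(g = \eps^{-\alpha} f\) satisfies \(-\Delta g \ge g^{p-1}\), which contradicts the Liouville theorem.
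\end{proof}

\end{document}
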